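# A superconnection proof of the algebraic index theorem for symplectic supermanifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the algebraic index theorem for symplectic supermanifolds of arbitrary type $(2n|a,b)$. The normalized supertrace is written as a formal Fourier–Berezin integral of a star exponential. One Chern–Weil transgression reduces its value on the volume element to a quadratic exponential, which is computed by an elementary differential equation. The theorem of Fedosov and Nest–Tsygan on $\operatorname{Tr}(1)$ is not assumed: it is the case $a=b=0$.

## 1. Introduction

**Previous results.** Fedosov [F] and Nest–Tsygan [NT] proved that the normalized trace on a deformation quantization of a compact symplectic manifold satisfies
$$\operatorname{Tr}(1)=\mathrm{const}\cdot\int\widehat A\,e^{-\Omega/\hbar}.$$
Feigin, Felder and Shoikhet [FFS] gave a proof using an explicit Hochschild cocycle, defined by configuration space integrals. The simplified proof of Chen and Dolgushev [CD] starts from the trace density of [FFS]. The proofs in [GLL, GLX] use Batalin–Vilkovisky quantization and Feynman diagrams; [Z] is a recent physical account. Karabegov [K] gave a heat kernel proof for pseudo-Kähler manifolds.

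Engeli [E] extended the method of [FFS] to symplectic supermanifolds with split signature in the odd directions. Amabel [A2] treated every type $(2n|a,b)$. For $a\le b$, her main theorem is the formula
$$\operatorname{Tr}_{\mathbb M}(\Theta_{\mathbb M})=(-1)^{n+a+\lfloor (b-a)/2\rfloor}\,\hbar^n\int\widehat A(R)\,\widehat{BC}(S)\,e^{-\Omega/\hbar}.\tag{1}$$
Her proof uses a super version of the cocycle of [FFS], passes to relative Lie algebra cohomology, and sums over cycle and flower graphs.

**What is new.** The contribution here is the proof. It rests on a formula for the supertrace,
$$\operatorname{Tr}(f)=\int_M I\big(f\star e^{Q\lambda}\big),$$
in which $Q$ extends the Fedosov connection, $\lambda$ is a tautological odd element, and $I$ is a formal integral. Since $Q^2=0$, the exponential is automatically $Q$-closed. Up to central terms, $Q\lambda$ is also the curvature of a superconnection. The index formula therefore follows by scaling the Fedosov one-form to zero.

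To my knowledge this proof is new even for ordinary manifolds. It uses no Hochschild, cyclic or Lie algebra cohomology, no graphs and no spinor bundle, and it treats all signatures at once. Existence and uniqueness of the normalized supertrace are proved along the way. From [A1, A2] we take only definitions. Section 6 matches our statement with (1), including a factor $\hbar^n$ that must be corrected in the normalization printed in [A2].

**Sources of the ideas.** The transgression argument is Quillen's [Q], and the form $I(e^{Q\lambda})$ is modelled on the Mathai–Quillen Thom form [MQ]. Fourier integrals of exponentials of noncommuting coordinates occur in the physics of D-brane charges [LM, AST]. Sharapov and Skvortsov [SS] derive the cocycle of [FFS] from an exponential in doubled variables. The framework of Section 2, including Lemma 1, is Fedosov's; see [Bo] for Fedosov quantization with odd variables.

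## 2. The theorem

Let $\Bbbk$ be $\mathbb R$ or $\mathbb C$, and put $r=a+b$. Commutators are graded by total parity, including form degree, and $\operatorname{ad}u=[u,\cdot\,]$. Repeated indices $i,j$ are summed.

### The Weyl–Clifford algebra

Let
$$W=\Bbbk[[y^1,\dots,y^{2n},\hbar]]\otimes\Lambda[\theta^1,\dots,\theta^r],\qquad (y^1,\dots,y^{2n})=(p_1,q_1,\dots,p_n,q_n).$$
On the first factor, $\star$ is the Moyal product, given by $\exp(\frac\hbar2\pi^{ij}\partial_{y^i}\otimes\partial_{y^j})$ and normalized by $[p_k,q_l]=\hbar\delta_{kl}$. On the second factor, $\star$ is the Clifford product. A $\star$-product of distinct $\theta$'s is their exterior product, and $\theta^\alpha\star\theta^\alpha=\epsilon_\alpha\hbar/2$, where $a$ of the signs $\epsilon_\alpha$ are $+1$ and $b$ are $-1$. Thus
$$\operatorname{ad}y^i=\hbar\,\pi^{ij}\partial_{y^j},\qquad \operatorname{ad}\theta^\alpha=\hbar\,\epsilon_\alpha\partial_{\theta^\alpha}.\tag{2}$$
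We filter $W$ by setting $\deg y=\deg\theta=1$ and $\deg\hbar=2$.

By (2), the centre of $W$ is $\Bbbk[[\hbar]]$. Every even continuous $\Bbbk[[\hbar]]$-linear derivation is $\hbar^{-1}\operatorname{ad}h$ for a unique even $h\in W$ vanishing at $y=\theta=0$. Indeed, by (2) and the commutation relations, its values on the generators form a closed formal one-form, and $h$ is the primitive.

The group $G=\mathrm{Sp}(2n)\times\mathrm{SO}(a,b)$, complexified if $\Bbbk=\mathbb C$, acts on $W$. Its Lie algebra corresponds to the even $h$ that are quadratic in $y,\theta$.

Put $\Theta=\theta^1\cdots\theta^r$, and let $\operatorname{Ber}$ denote the Berezin integral, that is, the coefficient of $\Theta$. The element $\Theta$ is $G$-invariant. Since $\theta^\alpha\star\Theta=(-1)^{r-1}\Theta\star\theta^\alpha$,
$$\Theta\text{ commutes with every even element of }W.\tag{3}$$

### Fedosov connections

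Let $(M,\omega)$ be a closed symplectic $2n$-manifold, oriented by $\omega^n$. Let $E\to M$ be an oriented vector bundle with a metric of signature $(a,b)$. The frames of $TM\oplus E$ give a principal $G$-bundle, and hence a bundle $\mathcal W$ with fibre $W$.

Choose a $G$-connection $\nabla$, with curvature $R$ on $TM$ and $S$ on $E$. On $\mathcal W$ we have
$$\nabla^2=\operatorname{ad}C,\qquad C=C_R+C_S,$$
where $\hbar C_R$ is quadratic in $y$ and $\hbar C_S$ is quadratic in $\theta$.

In Darboux coordinates, with $\omega=\sum_k dx^{2k}\wedge dx^{2k-1}$, put
$$A^\circ=\hbar^{-1}\sum_k\big(q_k\,dx^{2k-1}-p_k\,dx^{2k}\big),\qquad D^\circ=d+\operatorname{ad}A^\circ=d-dx^i\partial_{y^i}.$$
Then $\hbar A^\circ\star A^\circ=-\omega$. The $D^\circ$-flat sections are the Taylor expansions $u(x+y,\theta)$ of functions $u(x,\theta)$ with values in $\Bbbk[[\hbar]]$. They multiply by the Moyal–Clifford product.

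A *Fedosov connection* is a flat connection $D=\nabla+\operatorname{ad}A$, where $\hbar A\in\Omega^1(M;\mathcal W_{\rm even})$ is locally $\hbar A^\circ$ plus terms of degree at least $2$. Its Weyl curvature
$$\Omega=\hbar\,(C+\nabla A+A\star A)=-\omega+O(\hbar)$$
is scalar by flatness and closed by the Bianchi identity. Let $\mathcal A$ be the algebra of $D$-flat sections of $\mathcal W$. By (3), $\Theta\in\mathcal A$.

A *chart* is a Darboux coordinate domain $U$ together with an isomorphism $\phi:\mathcal W|_U\to U\times W$ of bundles of filtered $\Bbbk[[\hbar]]$-superalgebras that carries $D$ to $D^\circ$. We require its linear part, the induced map in degree one, to preserve the orientation $\Theta$. The linear part is then a $G$-frame. For $f\in\mathcal A$ compactly supported in $U$, put
$$T_\phi(f)=\int_U\operatorname{Ber}\big(\phi(f)|_{y=0}\big)\,\frac{\omega^n}{n!}.\tag{4}$$

**Theorem.** *There is a unique $\Bbbk[[\hbar]]$-linear map $\operatorname{Tr}:\mathcal A\to\Bbbk[[\hbar]]$ that agrees with $T_\phi$ in every chart. It is a supertrace, and*
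$$\operatorname{Tr}(\Theta)=\hbar^n\int_M\widehat A(R)\,\widehat{BC}(S)\,e^{-\Omega/\hbar},$$
*where*
$$\widehat A(R)={\det}^{1/2}\frac{R/2}{\sinh(R/2)},\qquad \widehat{BC}(S)={\det}^{1/2}\cosh(S/2).$$

We need one standard local fact, and include its proof.

**Lemma 1.** *Every point of $M$ lies in a chart. Every $f\in\mathcal A$ is a finite sum of elements compactly supported in charts.*

*Proof.* On a Darboux ball with an oriented orthonormal frame of $E$, write $D=D^\circ+\operatorname{ad}B$, where $\hbar B$ has degree at least $2$. By flatness, $D^\circ B+B\star B$ is a closed $\Bbbk[[\hbar]]$-valued two-form. Subtracting a primitive from $B$, we may assume that
$$D^\circ B+B\star B=0.$$
Let $B_k$ be the lowest homogeneous part of $B$, of degree $k\ge0$. In degree $k-1$ the equation says $dx^i\partial_{y^i}B_k=0$. The formal Poincaré lemma gives $B_k=-dx^i\partial_{y^i}h$, with $h$ a section of $\hbar^{-1}\mathcal W_{\rm even}$ of degree $k+1$.

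Conjugating $D$ by $e^{\operatorname{ad}h}$ replaces $B$ by its gauge transform
$$e^{\operatorname{ad}h}B-\frac{e^{\operatorname{ad}h}-1}{\operatorname{ad}h}\,D^\circ h.$$
This solves the same equation and has degree at least $k+1$. The successive conjugations converge in the filtration to a chart.

Now take a finite partition of unity $\rho_k$ with compact supports in charts. Let $\hat\rho_k\in\mathcal A$ correspond to $\rho_k$ in its chart, extended by zero. Then $\hat\rho=\sum_k\hat\rho_k$ is $1$ plus terms of positive degree, so it is invertible in $\mathcal A$. Hence $f=\sum_k f\star\hat\rho^{-1}\star\hat\rho_k$. ∎

## 3. A formal Fourier integral

Adjoin even variables $\xi_1,\dots,\xi_{2n}$ and odd variables $\chi_1,\dots,\chi_{2n}$. They graded-commute with everything and transform under $G$ dually to the $y^i$. The elements
$$\xi\cdot y=\xi_iy^i,\qquad \lambda=\chi_iy^i,\qquad \nu=\sum_k\chi_{2k-1}\chi_{2k}$$
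are $G$-invariant, and
$$\lambda\star\lambda=\hbar\nu,\qquad \nu^n/n!=\chi_1\cdots\chi_{2n}.$$

We work inside the $\star$-algebra $\Bbbk[[y,\xi]]((\hbar))\otimes\Lambda[\theta,\chi]$. All exponentials are $\star$-exponentials; for $\xi\cdot y$ this is the ordinary exponential. Put
$$P=\Bbbk[[y]][\xi]((\hbar))\otimes\Lambda[\theta,\chi],\qquad L=\{u\,e^{\xi\cdot y}:u\in P\}.$$
Thus the coefficient of each power of $\hbar$ in an element of $P$ is polynomial in $\xi$. The space $L$ is stable under partial derivatives. By the Moyal formula, it is a bimodule over $(P,\star)$.

For a multi-index $\beta$ and $u\in\Bbbk[[y]]$, define
$$J\big(\xi^\beta u(y)\,e^{\xi\cdot y}\big)=\big((-\partial_y)^\beta u\big)(0),$$
and extend coefficientwise in $\hbar,\theta,\chi$. This is the Fourier inversion formula, taken as the definition of integration over $\xi$ and $y$. Define $I:L\to\Bbbk((\hbar))$ by
$$I(m)=\text{the coefficient of }\Theta\,\chi_1\cdots\chi_{2n}\text{ in }J(m).$$
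The functional $I$ is $G$-invariant, since $J$ uses only the pairing between $\xi$ and $y$.

**Lemma 2.** *Let $u\in P$ and $m\in L$.*

*(a) $J(\partial_{y^i}m)=J(\partial_{\xi_i}m)=0$ and $I(\partial_{\chi_i}m)=0$.*

*(b) If $m$ contains no odd variables, then $J(u\star m)=J(um)=J(m\star u)$. In general, $I([u,m])=0$.*

*Proof.* (a) For $m=\xi^\beta v(y)e^{\xi\cdot y}$, with $e_i$ the $i$-th unit multi-index and no sum over $i$,
$$J(\partial_{y^i}m)=\big((-\partial)^\beta\partial_iv\big)(0)+\big((-\partial)^{\beta+e_i}v\big)(0)=0,$$
$$J(\partial_{\xi_i}m)=\beta_i\big((-\partial)^{\beta-e_i}v\big)(0)+\big((-\partial)^\beta(y^iv)\big)(0)=0.$$
A $\chi$-derivative has no term of top degree in $\chi$.

(b) Since $\pi$ is antisymmetric, $\pi^{ij}\partial_iu\,\partial_jm=\partial_i(\pi^{ij}u\,\partial_jm)$. So every term of positive order in the Moyal product is a sum of $y$-derivatives, and (a) gives the first claim.

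On the Clifford algebra, $\operatorname{Ber}[\theta^\alpha,c]=0$ by (2). As the $\theta^\alpha$ generate, $\operatorname{Ber}$ kills all commutators. The $\chi_i$ are central, so these two facts give the second claim. ∎

We also allow coefficients in differential forms or in truncated power series. Forms are written on the left when $I$ is applied.

**Lemma 3.** *Let $N$ be an even $P$-valued element of a nilpotent ideal generated by such coefficients and by the $\chi_i$. Then $e^{\xi\cdot y+N}$ is $L$-valued.*

*Proof.* A nonzero term of the exponential series contains a bounded number of factors $N$, so the series converges $\xi$-adically. By (2), $N_s=e^{s\operatorname{ad}(\xi\cdot y)}N$ is obtained from $N$ by the substitution $y^j\mapsto y^j+s\hbar\,\xi_i\pi^{ij}$. It is therefore polynomial in $s$ and $\xi$ at each order in $\hbar$. Iterating Duhamel's formula gives the finite sum
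$$e^{\xi\cdot y+N}=\sum_{k\ge0}\Big(\int_{0\le s_1\le\dots\le s_k\le1}N_{s_1}\star\dots\star N_{s_k}\,ds\Big)\star e^{\xi\cdot y}.$$
Each integral is $P$-valued. ∎

## 4. Two closed forms

In this section $X$ is any manifold, possibly with boundary, carrying a principal $G$-bundle with a connection $\nabla$. We use forms on $X$ with values in the associated bundles with fibres $W$, $P$ and $L$. Define $C$ as before.

Introduce the odd derivations
$$\delta=\xi_i\,\partial_{\chi_i}-(\nabla^2\chi_i)\,\partial_{\xi_i},\qquad Q_0=\nabla+\delta.$$
Here $\nabla^2\chi_i$ is a linear combination of the $\chi_j$ with curvature two-forms as coefficients.

The Bianchi identity gives $[\nabla,\delta]=0$ and $\nabla C=0$. On the generators $\xi,\chi$ we have $\delta^2=-\nabla^2$, while $\delta$ kills $y$ and $\theta$. Also $\nabla\lambda=0$, because $\lambda$ is invariant. Therefore
$$Q_0^2=\operatorname{ad}C,\qquad Q_0C=0,\qquad Q_0\lambda=\xi\cdot y.\tag{5}$$

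Invariance of $I$ gives $I\nabla=dI$. Lemma 2(a) gives $I\delta=0$, since $\delta m=\partial_{\chi_i}(\xi_im)-\partial_{\xi_i}\big((\nabla^2\chi_i)m\big)$. By Lemma 2(b), it follows that
$$I\big((Q_0+\operatorname{ad}B)\,m\big)=d\,I(m)\tag{6}$$
for every odd $P$-valued form $B$ and every $L$-valued form $m$.

Let $A$ be any one-form with values in $\hbar^{-1}W_{\rm even}$. Put
$$Q=Q_0+\operatorname{ad}A,\qquad F_A=C+\nabla A+A\star A.$$
Then $Q^2=\operatorname{ad}F_A$ and $Q\lambda=\xi\cdot y+[A,\lambda]$. By Lemma 3 we may define
$$\tau(f)=I\big(f\star e^{Q\lambda}\big),\qquad \operatorname{ch}(A)=I\big(\Theta\star e^{F_A+Q\lambda+\hbar\nu}\big),$$
where $f$ is a section of the $W$-bundle. Both constructions commute with pullback, and $\tau$ depends on $A$ only through $\operatorname{ad}A$.

Every term of $[A,\lambda]$ contains exactly one $\chi$ and one differential. Hence
$$\text{in every term of }e^{Q\lambda},\text{ the form degree equals the degree in }\chi.\tag{7}$$
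In particular, $\tau(f)$ is a $2n$-form.

**Proposition 4.**

*(a) If $\nabla+\operatorname{ad}A$ is flat and $f$ is a flat section, then $\tau(f)$ is closed.*

*(b) For every $A$, the form $\operatorname{ch}(A)$ is closed.*

*Proof.* (a) Flatness makes $F_A$ scalar, so $Q^2=0$. The derivation $Q$ then kills $f$ and $Q\lambda$, and hence $f\star e^{Q\lambda}$. Apply (6) with $B=A$.

(b) Take $B=A+\lambda$. The exponent in $\operatorname{ch}(A)$ is the superconnection curvature
$$F=C+Q_0B+B\star B.$$
By (5), $Q_0F=[C,B]+[Q_0B,B]=-[B,F]$. So $Q_0+\operatorname{ad}B$ kills $F$. It also kills $\Theta$, by invariance and (3). Apply (6) to $\Theta\star e^F$. ∎

## 5. Proof of the theorem

Return to the Fedosov connection $D=\nabla+\operatorname{ad}A$ on $M$, and define
$$\operatorname{Tr}(f)=\int_M\tau(f),\qquad f\in\mathcal A.$$

### Step 1. This is the normalized supertrace

First consider $\nabla=d$ and $D=D^\circ$. Then $Q\lambda=\xi\cdot y+\chi_i\,dx^i$. The top part of $e^{\chi_idx^i}$ is $\chi_1\cdots\chi_{2n}\,\omega^n/n!$. By Lemma 2(b),
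$$\tau(f)=\operatorname{Ber}(f|_{y=0})\,\frac{\omega^n}{n!}.\tag{8}$$

Now let $f$ be compactly supported in an arbitrary chart $(U,\phi)$. Trivialize the $G$-bundle by the linear part of $\phi$, and write $\nabla=d+\Gamma$. In this frame $\phi-1$ raises the degree. So $\log\phi$ is a degree-raising even derivation, and $g_t=\exp(-t\log\phi)$ is a smooth path of automorphisms from $1$ to $\phi^{-1}$.

On $X=U\times[0,1]$ put
$$\nabla^X=d_X+t\Gamma,\qquad D^X=g_t\circ(d_X-dx^i\partial_{y^i})\circ g_t^{-1},\qquad f^X=g_t\,\phi(f).$$
The connection $D^X$ is flat and kills $f^X$. The difference $D^X-\nabla^X$ is a one-form with values in even derivations, so it has the form $\operatorname{ad}A^X$. These data restrict to $(d,D^\circ,\phi(f))$ at $t=0$ and to $(\nabla,D,f)$ at $t=1$.

By Proposition 4(a), $\tau(f^X)$ is closed, and its support is compact. Stokes' theorem and (8) give
$$\operatorname{Tr}(f)=T_\phi(f).$$

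Lemma 1 now shows that $\operatorname{Tr}$ takes values in $\Bbbk[[\hbar]]$ and is unique. To prove $\operatorname{Tr}[f,f']=0$, we may assume that $f$ is compactly supported in a chart. Then $T_\phi[f,f']=0$ by the proof of Lemma 2(b), with $\int_U$ in place of $J$.

### Step 2. Transgression

Since $F_A=\Omega/\hbar$ and $\nu$ are central,
$$e^{-\Omega/\hbar}\operatorname{ch}(A)=I\big(\Theta\star e^{\hbar\nu}\star e^{Q\lambda}\big).$$
By (7), the $2n$-form part of $e^{Q\lambda}$ already contains every $\chi_i$. So the $2n$-form part of the right side is $\tau(\Theta)$.

Apply Proposition 4(b) on $M\times[0,1]$ to the pulled-back connection $\nabla$ and the one-form $tA$. It shows that $\operatorname{ch}(A)-\operatorname{ch}(0)$ is exact. As $\Omega$ is closed,
$$\operatorname{Tr}(\Theta)=\int_Me^{-\Omega/\hbar}\operatorname{ch}(A)=\int_Me^{-\Omega/\hbar}\operatorname{ch}(0).\tag{9}$$

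The exponent in $\operatorname{ch}(0)$ is the sum of $\hbar\nu$, $C_S$ and $C_R+\xi\cdot y$. These three even elements involve disjoint sets of variables, so
$$\operatorname{ch}(0)=\hbar^n\,Y(S)\,Z(R),\qquad Y(S)=\operatorname{Ber}\big(\Theta\star e^{C_S}\big),\qquad Z(R)=J\big(e^{C_R+\xi\cdot y}\big).\tag{10}$$

Here $Y$ and $Z$ are invariant formal power series on $\mathfrak{so}(a,b)$ and $\mathfrak{sp}(2n)$, evaluated on the curvature. To identify them we may complexify. Since the conjugates of a Cartan subalgebra are dense, it suffices to compute on a Cartan subalgebra.

### Step 3. The odd variables

Let $S$ be a sum of $2\times2$ blocks on orthogonal planes, with eigenvalues $\pm s_k$, together with a zero block if $r$ is odd. Let $\gamma_k$ be the product of two orthogonal generators of the $k$-th plane, scaled so that $\gamma_k\star\gamma_k=1$.

The element $\gamma_k$ anticommutes with these two generators and commutes with the others. Thus $\frac12\operatorname{ad}\gamma_k$ acts on the $k$-th plane as multiplication by $\gamma_k$, with eigenvalues $\pm1$, and vanishes on its orthogonal complement. After choosing the signs of the $s_k$, we get $C_S=\frac12\sum_k s_k\gamma_k$ and
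$$e^{C_S}=\prod_k\big(\cosh(s_k/2)+\gamma_k\sinh(s_k/2)\big).$$

Multiplication by $\Theta$ sends each monomial in $\theta$ to a multiple of the complementary monomial. Hence $\operatorname{Ber}(\Theta\star c)=c|_{\theta=0}$, and
$$Y(S)=\prod_k\cosh(s_k/2)=\widehat{BC}(S).$$

### Step 4. The even variables

For diagonal $R$, both the exponential and $J$ factor over the $n$ symplectic planes. So we may take $n=1$ and
$$H=\frac z\hbar\,pq+\xi_1p+\xi_2q,\qquad Z(z)=J(e^H),$$
where $\pm z$ are the eigenvalues of $R$ and $z$ is a formal variable. Note that $Z(0)=1$.

Write $\langle u\rangle=J(u\star e^H)$ and $u(s)=e^{s\operatorname{ad}H}u$. Since
$$\operatorname{ad}H=z(q\partial_q-p\partial_p)+\hbar(\xi_1\partial_q-\xi_2\partial_p),$$
the operator $e^{s\operatorname{ad}H}$ preserves $P[[z]]$. For $\partial=\partial_z$ or $\partial_{\xi_2}$, Duhamel's formula reads
$$\partial e^H=\int_0^1(\partial H)(s)\,ds\star e^H.\tag{11}$$
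By Lemma 2(b), $\frac d{ds}\langle u(s)\rangle=J\big([H,u(s)\star e^H]\big)=0$. Hence (11) gives $\hbar Z'=\langle pq\rangle$.

Consider $g(s)=\langle p\star q(s)\rangle$. It has three properties.

1. Since $[H,q]=zq+\hbar\xi_1$, we have $g''=zg'$.
2. By (11) and Lemma 2(a), $\int_0^1g(s)\,ds=J\big(\partial_{\xi_2}(p\star e^H)\big)=0$.
3. Since $q(1)\star e^H=e^H\star q$, Lemma 2(b) gives $g(1)=\langle q\star p\rangle$. Using $p\star q=pq+\hbar/2$ and $q\star p=pq-\hbar/2$, we obtain
$$g(0)-g(1)=\hbar Z,\qquad g(0)+g(1)=2\hbar Z'.$$

The first two properties force
$$g(s)=c\Big(e^{sz}-\frac{e^z-1}z\Big),$$
where $c$ is a Laurent series in $z$ independent of $s$. By the third, $c\neq0$ and
$$\frac{Z'}Z=\frac{g(0)+g(1)}{2\,(g(0)-g(1))}=\frac1z-\frac12\coth\frac z2.$$
Together with $Z(0)=1$, this gives
$$Z(z)=\frac{z/2}{\sinh(z/2)}.$$
Thus $Z(R)=\widehat A(R)$. Substituting Steps 3 and 4 into (10) and (9) proves the theorem. ∎

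## 6. The supermanifold formulation

We now check that the theorem gives (1) in the generality of [A2].

**The algebra.** Let $\mathbb M$ be a compact symplectic supermanifold of type $(2n|a,b)$, with reduced manifold $M$. Along $M$ its tangent bundle is $TM\oplus\Pi E$, where $E$ has signature $(a,b)$. As in [A2], the structure group is $\mathrm{Sp}(2n)\times\mathrm{SO}(a,b)$, so $E$ is oriented.

An $\hbar$-formal exponential $\sigma$ provides a flat even connection $\mathbb D$, acting by derivations, on the $W$-bundle over $\mathbb M$. Its translation part is the solder form. By definition, $\mathcal A_\sigma(\mathbb M)$ is the algebra of $\mathbb D$-flat sections [A1]. The restriction $D$ of $\mathbb D$ to $M$ is therefore a Fedosov connection in the sense of Section 2, and the characteristic class of $\mathbb D$ restricts to $[\Omega]$.

Restriction is an isomorphism $\mathcal A_\sigma(\mathbb M)\to\mathcal A$. To see this, choose a splitting $\mathbb M\cong\Pi E$, which exists by [Ba], and let $e$ be the Euler field of the odd coordinates. Filter the $W$-valued forms by their order in the odd coordinates and their differentials. The operator $[\mathbb D,\iota_e]$ acts on the $k$-th graded piece as multiplication by $k$.

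In each form degree the filtration is finite. So this operator is invertible on the kernel of restriction, which is the part of order at least one. It is also null-homotopic there, so that kernel is acyclic. Restriction of forms is surjective, and the claim follows. The argument works over every open set, so the isomorphism preserves supports.

**Charts and the volume element.** In a quantum Darboux chart $(x,\vartheta)$ on $\mathbb M$, the flat sections are $u(x+y,\vartheta+\theta)$. Setting $\vartheta=0$ gives a chart on $M$ in which the same section is $u(x+y,\theta)$. So (4) is the Liouville–Berezin integral of $u$, which is the integral used to normalize the supertrace in [A2, §4.2].

The volume element $\Theta_{\mathbb M}$ is the element whose value at each point of $M$ is $1\otimes\Theta$ [A2, §5.2]. This is our $\Theta$. In every chart it is the product of the odd coordinates, because $G$ fixes $\Theta$ and, by (3), $\log\phi$ kills it.

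**The characteristic forms.** On the Cartan subalgebra used in [A2], $S$ has $a$ pairs of eigenvalues $\pm h_k$ and $\lfloor(b-a)/2\rfloor$ pairs $\pm\sqrt{-1}\,u_l$. There
$${\det}^{1/2}\cosh(S/2)=\prod_k\cosh(h_k/2)\prod_l\cos(u_l/2),$$
which is the definition of $\widehat{BC}$ in [A2]. The integral in (1) is the integral of the characteristic forms over $M$ [A2, §8.4]. By Chern–Weil theory it does not depend on the connection.

**The constant.** By the theorem, the unique supertrace whose local expression is $\kappa\,T_\phi$ is $\kappa\operatorname{Tr}$, for any $\kappa\in\Bbbk[[\hbar]]$. Its value on $\Theta_{\mathbb M}$ is
$$\kappa\,\hbar^n\int_M\widehat A(R)\,\widehat{BC}(S)\,e^{-\Omega/\hbar}.\tag{12}$$
For $\kappa=(-1)^{n+a+\lfloor(b-a)/2\rfloor}$, this is exactly (1).

The local normalization printed in [A2, §4.2] has this sign and an additional factor $\hbar^n$. With the convention $\Omega=-\omega+O(\hbar)$ of [FFS], that factor is incompatible with (1). On a flat torus with trivial $E$, the printed normalization gives $\pm\hbar^n\operatorname{vol}(M)$, whereas (1) gives $\pm\operatorname{vol}(M)$. The factor must therefore be removed from the normalization or added to (1). Formula (12) proves both versions.
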